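\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Curves in the intermediate Jacobian of a cubic threefold]{On the Genus of Curves in the Intermediate Jacobian of a Cubic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least geometric genus of a curve in the intermediate Jacobian of a very general cubic threefold is nine, and that the minimum is attained on the Fano surface. The polar quadrics of the cubic have no linear syzygies. This excludes all curves of genus six, seven and eight, except possibly double covers of curves of genus three. Those are excluded by two successive degenerations, in which the vanishing cycle is chosen according to the Prym polarization.
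\end{abstract}

\maketitle

\section{Introduction}
Let $Y\subset\PP^4$ be a smooth complex cubic threefold and let $F$ be its Fano surface of lines. The Albanese variety of $F$ is the intermediate Jacobian $J(Y)$, a principally polarized abelian fivefold, and $Y$ is irrational because $J(Y)$ is not a Jacobian \cite{CG}. Still, $J(Y)$ is a quotient of the Jacobian of some curve. The least genus $g_{\min}(J(Y))$ of such a curve measures how far $J(Y)$ is from being a Jacobian. We prove that
\[
g_{\min}(J(Y))=9\qquad\text{for a very general cubic threefold } Y,
\]
and that nine is also the least geometric genus of a curve on $F$ (Theorem \ref{main}). This solves Problem 30 of the list \cite{EH}. It follows that every unirational parametrization of $Y$ by $\PP^3$ requires blowing up a curve of genus at least nine. It also follows that nine is the least genus of a family of curves whose homology carries the monodromy of cubic threefolds.

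The best lower bound known to us was six. It is due to Naranjo and Pirola \cite{NP}, who showed that the very general $J(Y)$ is not isogenous to a Jacobian; de Gaay Fortman and Schreieder extended this to all powers of $J(Y)$ \cite{GS}. We use their result for genus five. The lines meeting a general line of $Y$ form a curve of genus eleven, and by Pirola's bound \cite{Pi} a very general abelian fivefold contains no curve of smaller genus. A complementary theorem, on the cohomology classes of the curves in $J(Y)$, was proved in \cite{EGS} by degenerating $Y$ to the Segre primal. Collino \cite{Co} had used that degeneration to study the topology of $F$.

Our proof has an infinitesimal part and a topological part. As in \cite{Pi}, a splitting of the Jacobian of a curve $C$ which persists in a family gives quadratic relations among the differentials of $C$. In genus eight we produce syzygies among these differentials, which are a version of the adjoint forms of Collino and Pirola \cite{CP}. The minors formed from suitable pairs of syzygies have to be polar quadrics of $Y$, and this leads to a contradiction. The argument fails for double covers of curves of genus three, and for these we degenerate twice. The monodromy group is large, so we can place the vanishing cycle in the part of the Prym lattice where the polarization is even, and each time this forces the genus of the base curve to drop. The last step compares two difference surfaces, following the method of Bardelli and Pirola \cite{BP} and of Marcucci \cite{Ma}. We do not classify the curves of genus nine.

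\section{A degeneration argument for ramified Prym varieties}\label{sec:deg}
\subsection{The degeneration method}
\subsubsection{Very general members}\label{spread}
We work over $\C$. A very general point of a variety is one outside a countable union of proper closed subsets. Given a family of abelian varieties, the curves of a fixed genus with a homomorphism from their Jacobian onto a fibre are parametrized by countably many varieties. Hence there are two possibilities. Either the very general fibre has no such curve, or the curve and the homomorphism exist in a family over a finite \'etale cover of a dense open subset of the base. The same alternative holds for isogenies with Prym varieties. An isogeny class contains only countably many polarized abelian varieties.

\subsubsection{Reminder on Prym varieties}
We say that a double cover $C\to D$ of smooth curves has type $(\gamma,r)$ if $D$ has genus $\gamma$ and there are $r>0$ branch points. Such covers depend on $3\gamma-3+r$ moduli. Let $\iota$ be the covering involution. The Prym variety $P=(1-\iota)JC$ has dimension $\gamma-1+r/2$, and its lattice is $L=H_1(C,\Z)^-$. The intersection form on $L$ has type $(1,\dots,1,2,\dots,2)$, where $2$ occurs $\gamma$ times \cite{Mu}. So there is an orthogonal decomposition
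\begin{equation}\label{split}
L=L_1\oplus L_2,\qquad \operatorname{rank}L_2=2\gamma,\qquad \langle L_2,L\rangle\subset 2\Z .
\end{equation}
An arc in $D$ joining two branch points, and passing through no other, lifts to a closed curve whose class is in $L$. If two such arcs meet only in one common endpoint, their lifts have intersection number $\pm1$.

\subsubsection{The limit of a family of double covers}\label{limit}
After a finite base change, a family of double covers over a punctured curve has a limit $C_0\to D_0$ which is an admissible cover \cite{HM}. The curve $D_0$, marked by the branch points, is stable. The involution of $C_0$ does not exchange the two branches at any fixed node.

Let $\Lambda$ be the dual graph of $C_0$ and $\widetilde C_0$ its normalization. The generalized Jacobian of $C_0$ is an extension of $\Pic^0(\widetilde C_0)$ by the torus with character group $H_1(\Lambda,\Z)$. The extension is classified by the homomorphism
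\[
\partial: H_1(\Lambda,\Z)\to \Pic^0(\widetilde C_0)
\]
which replaces an oriented edge by the difference of the two points above the node. The Prym varieties tend to the anti-invariant part $P_0$ of the generalized Jacobian. Up to isogeny, $P_0$ is classified by the restriction of $\partial$ to $H_1(\Lambda,\Z)^-$, and its abelian part is the product of the Prym varieties of the covers $C_i\to D_i$. Here $D_i$ runs over the normalized components of $D_0$ and $C_i$ is the normalized preimage. If $C_i$ is disconnected, its Prym variety is understood to be $JD_i$.

\subsubsection{The choice of the vanishing cycle}
Let $\overline\cM$ be a smooth irreducible variety and $\Delta$ an irreducible divisor in it. Consider a family of abelian varieties over $\cM=\overline\cM\setminus\Delta$ which has semistable reduction of toric rank one along $\Delta$. Write $G_z$ for the semi-abelian limit at a general point $z\in\Delta$. Fix a fibre $A$. A path from the base point to a neighbourhood of $z$ gives a local monodromy operator $N$ on $H_1(A,\Q)$, and we call the image of $N-1$ a \emph{vanishing line}. The vanishing lines form one orbit under $\pi_1(\cM)$.

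\begin{proposition}\label{drop}
Let $\gamma\ge2$ and $\dim A=\gamma+2$. Assume that
\begin{enumerate}
\item every subspace of dimension $2\gamma$ in $H_1(A,\Q)$ contains a vanishing line;
\item the abelian part of $G_z$ is simple for very general $z\in\Delta$;
\item the very general fibre is isogenous to a Prym variety of type $(\gamma,6)$.
\end{enumerate}
Then for very general $z\in\Delta$ there is an admissible double cover $C_0\to D_0$ with $P_0$ isogenous to $G_z$, such that the abelian part of $P_0$ is isogenous to the Prym variety of one connected cover $C'\to D'$ among the $C_i\to D_i$, and $g(D')<\gamma$.
\end{proposition}

\begin{proof}
By \ref{spread}, the double covers and the isogeny exist in a family over a finite \'etale cover $S$ of a dense open set $\cM^0\subset\cM$. Choose a base point in $S$. The isogeny identifies $H_1(A,\Q)$ with $L\otimes\Q$. By (1) and \eqref{split}, some vanishing line is generated by a primitive vector $\delta\in L_2$, and then
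\begin{equation}\label{even}
\langle\delta,L\rangle\subset2\Z .
\end{equation}
Take a very general $z\in\Delta$ and a curve transversal to $\Delta$ at $z$. Since $\pi_1(\cM^0)\to\pi_1(\cM)$ is surjective, there is a path in $\cM^0$, ending on this curve near $z$, which has vanishing line $\Q\delta$. Lift the path to $S$. We obtain a family of double covers $C_t\to D_t$ over a finite cover of the punctured curve. Let $C_0\to D_0$ be its limit. An isogeny extends to semi-abelian models, so $P_0$ is isogenous to $G_z$.

The abelian part of $P_0$ is simple of dimension $\gamma+1$, so it comes from a single cover $C'\to D'$. This cover is connected, because $g(D')\le\gamma$. Suppose that $g(D')=\gamma$. Then $D_0$ is the union of $D'$ and of some trees of rational curves, each attached to $D'$ at one point. The $j$-th tree carries $m_j\ge2$ branch points, and its point of attachment is a branch point of $C'\to D'$ exactly when $m_j$ is odd. So $C'\to D'$ has $6-2\sum\lfloor m_j/2\rfloor$ branch points. Its Prym variety has dimension $\gamma+1$, so this number is four. There is therefore only one tree, and it carries two or three branch points.

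On $D_t$ the tree corresponds to a closed disc $\Omega$, which contains these branch points and all the circles that are pinched in the limit. By the Picard--Lefschetz formula, $\delta$ comes from the rational homology of the preimage of $\Omega$. That homology is generated by the lifts of a chain of arcs joining the branch points in $\Omega$. The chain has one or two arcs; if it has one, extend it by an arc leading to a third branch point. Thus $\delta\in\Q c_1+\Q c_2$, with $c_1,c_2\in L$ and $\langle c_1,c_2\rangle=\pm1$. The lattice $\Z c_1+\Z c_2$ is unimodular, hence a direct summand of $L$. So $\delta$ is a primitive vector in it, and has intersection number $1$ with one of its elements. This contradicts \eqref{even}.
\end{proof}

\subsection{Jacobians of genus four}
The next statement belongs to the study of curves on generic Jacobians in \cite{BP} and \cite{Ma}. We prove the case that we need.

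\begin{proposition}\label{four}
The Jacobian of a very general curve of genus four is not isogenous to a Prym variety of type $(2,6)$.
\end{proposition}

\begin{proof}
Suppose that it is. Let $\overline\cM$ be the moduli space of stable curves of genus four which are irreducible, have at most one node and have no automorphisms. The monodromy group is $Sp_8(\Z)$, so every line in the rational homology is a vanishing line. At the curve obtained by identifying two points $x,y$ of a curve $X$ of genus three, $G_z$ is the extension of $JX$ by $\C^*$ with class $x-y$.

Apply Proposition \ref{drop} with $\gamma=2$. For very general $(X,x,y)$ we get a cover $C'\to D'$ of type $(1,6)$ or $(0,8)$, whose Prym variety $P'$ is isogenous to $JX$. The type $(0,8)$ has five moduli and $X$ has six, so the type is $(1,6)$. Put
\[
\pi:C'\to P',\quad \pi(a)=a-\iota a,\qquad \Sigma=\{\pi(a)-\pi(b)\,:\,a,b\in C'\}.
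\]

We first compute the extension class of $P_0$. Let $c$ generate the rank one group $H_1(\Lambda,\Z)^-$. Its coefficients vanish on the edges fixed by $\iota$. Consider the edges of the dual graph of $D_0$ above which $c$ is not zero. An anti-invariant chain supported above these edges has one coefficient for each of them. To be a cycle it must satisfy one linear equation at each \emph{split} vertex, meaning a vertex with $C_i$ disconnected, and no equation at the other vertices.

Form a graph from these edges and the split vertices on them, letting each remaining end of an edge be a separate leaf. This graph is connected, since the restriction of $c$ to a connected component is again a cycle. If it has $v$ split vertices and $l$ leaves, it has at least $v+l-1$ edges. The space of cycles has dimension one, so $l\le2$. If $l=2$ there are exactly $v+1$ edges. The graph is then a tree whose split vertices have valence at least two, that is, a path, and the coefficients of $c$ agree up to sign.

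The vertex $D'$ is not split. Hence the component of $\partial c$ on $C'$ is an integer multiple of $\pi(a)\pm\pi(b)$ or of $\pi(a)$, for some $a,b\in C'$. As $-\pi(b)=\pi(\iota b)$, twice this component is an integer multiple of a point of $\Sigma$. Since $P_0$ is isogenous to $G_z$, there are an isogeny $u:P'\to JX$ and an integer $n\neq0$ such that
\begin{equation}\label{diff}
n(x-y)\in u(\Sigma).
\end{equation}

Now fix a very general $X$. The covers of type $(1,6)$ have six moduli, so the fibres of positive dimension of their Prym map lie over a set of dimension at most five. Therefore only countably many of these covers have Prym variety isogenous to $JX$. For each choice of the cover, of $u$ and of $n$, condition \eqref{diff} is closed in $(x,y)$. So one choice works for all $(x,y)$. The surface $n(X-X)$ is then contained in the irreducible variety $u(\Sigma)$, which has dimension at most two, and the two are equal.

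We compare their projectivized tangent cones at the origin, in $\PP(T_0JX)=\PP^2$. Letting $b$ tend to $a$ shows that the cone of $u(\Sigma)$ contains the Gauss image of $u\circ\pi$. The anti-invariant differentials of $C'$ are the sections of a line bundle of degree three on the elliptic curve $D'$, so this image is a smooth plane cubic.

On the other hand, $X$ is not hyperelliptic, so the map $(x,y)\mapsto n(x-y)$ is an immersion outside the diagonal. Its fibre over the origin consists of the diagonal and finitely many points. The limit directions along the diagonal lie on the canonical quartic of $X$, and those at each of the other points lie on a line. So the cone of $n(X-X)$ is contained in the union of a smooth quartic and finitely many lines. It cannot contain a smooth cubic.
\end{proof}

\subsection{The nodal cubic threefold}
\subsubsection{The vanishing cycles}\label{mono}
Put $H=H_3(Y,\Z)\simeq\Z^{10}$. By Beauville's theorem \cite{B2}, the monodromy group of the family of all smooth cubic threefolds is the subgroup of $Sp(H)$ which preserves a quadratic form $q:H/2H\to\Z/2$, whose polar form is the intersection form. It has finite index in $Sp(H)$, so the very general $J(Y)$ is simple.

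The vanishing cycles are conjugate and generate $H$, so they are primitive. They satisfy $q=1$, because their transvections preserve $q$. Conversely, \emph{every primitive vector with $q=1$ is a vanishing cycle}. Indeed, the orthogonal group of $q$ is transitive on the vectors of $H/2H$ with $q=1$, by Witt's theorem, and the congruence subgroup of level two is transitive on the primitive vectors in each nonzero class modulo $2$.

\subsubsection{Double covers of curves of genus three}
\begin{proposition}\label{prym}
The intermediate Jacobian of a very general cubic threefold is not isogenous to a Prym variety of type $(3,6)$.
\end{proposition}

\begin{proof}
Let $\overline\cM\subset\PP^{34}$ be the open set of the cubics which are smooth or have exactly one node as singular locus. The lines through the node of a nodal cubic form a canonical curve $X$ of genus four, and the general curve of genus four arises in this way. The limit of the intermediate Jacobians is an extension of $JX$ by $\C^*$, see \cite{CG}, \cite{CM}, \cite{GK}. So condition (2) of Proposition \ref{drop} holds.

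Let $\Pi\subset H\otimes\Q$ have dimension six. The saturated lattice $\Pi\cap H$ reduces to a subspace of dimension six in $H/2H$. The form $q$ does not vanish identically on it, since an isotropic subspace has dimension at most five. So $\Pi\cap H$ contains a vector with $q=1$. Dividing by an odd integer makes it primitive, and it is then a vanishing cycle. This is condition (1), for $\gamma=3$.

If the statement is false, Proposition \ref{drop} shows that the very general $JX$ is isogenous to a Prym variety of type $(2,6)$, $(1,8)$ or $(0,10)$. The last two types have eight and seven moduli, whereas $X$ has nine. The first is excluded by Proposition \ref{four}.
\end{proof}

\section{Some facts on the differentials of a curve in $J(Y)$}\label{sec:inf}
Throughout this section we suppose that the very general $J(Y)$ is a quotient of the Jacobian of a curve of genus
\[
p=5+k,\qquad 1\le k\le3,
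\]
and we derive a contradiction.

\subsection{The polar quadrics}
\subsubsection{The setting}
By \ref{spread} there are a smooth variety $S$ of dimension ten, a family of smooth cubics $Y_s$ over $S$ whose Kodaira--Spencer map is everywhere an isomorphism, a family of smooth curves $C_s$ of genus $p$, and a family of surjective homomorphisms $JC_s\to J(Y_s)$. We work at a general point $s$, which we omit from the notation. Put $T=T_sS$, and let $K$ be the canonical bundle of $C$.

The variation of Hodge structure $H^1(C,\Q)$ is the orthogonal sum of $H^1(J(Y),\Q)$ and of its complement. The complement is $H^1(B,\Q)$, for a quotient $B$ of $JC$ of dimension $k$. Accordingly
\[
H^0(K)=V\oplus W,\qquad V=H^0(\Omega^1_{J(Y)}),\quad W=H^0(\Omega^1_B).
\]
Let $\mu:\Sym^2H^0(K)\to H^0(2K)$ be the multiplication, and write $VW=\mu(V\otimes W)$. The Kodaira--Spencer map
\[
\kappa:T\to H^1(T_C)=H^0(2K)^*
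\]
followed by the transpose of $\mu$ is the derivative of the period map of $C$. In this way the vectors of $T$ act on $H^0(2K)$ and on $\Sym^2H^0(K)$. The orthogonal splitting is flat, so \emph{$T$ annihilates $VW$}.

The space $V=H^{2,1}(Y)$ is identified with the space of linear forms on $\PP^4$. Let $\cQ\subset\Sym^2V$ be the five-dimensional space of polar quadrics, spanned by the partial derivatives of the equation of $Y$. By the description of the period map in terms of the Jacobian ring \cite{CaG}, the space $T$ maps isomorphically onto the annihilator of $\cQ$ in $\Sym^2V^*$. In particular $\kappa$ is injective. We also obtain
\begin{equation}\label{P}
m\in\Sym^2V\ \text{ and }\ \mu(m)\in VW\quad\Longrightarrow\quad m\in\cQ,
\end{equation}
and, since $h^0(2K)=3k+12$,
\begin{equation}\label{count}
\dim\bigl(VW+\mu(\cQ)\bigr)\le 3k+2 .
\end{equation}

\subsubsection{Matrices of linear forms}
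Because $Y$ is smooth, the polar quadrics have no common zero. They form a regular sequence, so they have no linear syzygies: the multiplication $V\otimes\cQ\to\Sym^3V$ is injective. For triples $a,b$ we use the notation $a\cdot b=\sum a_ib_i$, and we write $a\times b$ for the vector product, whose entries are the $2\times2$ minors.

\begin{lemma}\label{minors}
Let $a,b\in V^3$ be linearly independent, and assume that the entries of $a$ span a space of dimension at least two. If the entries of $a\times b\in(\Sym^2V)^3$ lie in $\cQ$, there is a nonzero $\lambda\in\C^3$ with $\lambda\cdot a=\lambda\cdot b=0$.
\end{lemma}

\begin{proof}
Put $m=a\times b$. The entries of $a$ have no common factor, so $m=0$ would make $b$ a constant multiple of $a$. Thus $m\ne0$. The identities $a\cdot m=b\cdot m=0$ hold in $\Sym^3V$, and therefore in $V\otimes\cQ$. Apply to them a linear form on $\cQ$ which takes $m$ to a nonzero vector $\lambda$.
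\end{proof}

\begin{lemma}\label{product}
Let $U$ be a vector space of rational functions and $U'$ a vector space of rational differentials on $C$, both of dimension at least two. If $UU'\subset V$, then both have dimension exactly two.
\end{lemma}

\begin{proof}
Otherwise we can choose independent elements $e_1,e_2$ in one of the spaces and $f_1,f_2,f_3$ in the other. Put $a=(e_1f_i)_i$ and $b=(e_2f_i)_i$ in $V^3$. The entries of $a\times b$ vanish on $C$, so they lie in $\cQ$ by \eqref{P}. Lemma \ref{minors} then gives a linear relation among the $f_i$.
\end{proof}

\subsection{Genus six and seven}
\begin{proposition}\label{sixseven}
We have $k=3$, and $C$ is not hyperelliptic.
\end{proposition}

\begin{proof}
Observe first that $\mu(\cQ)\subset VW$ implies that $W$ has no base point. Indeed, a base point $x$ of $W$ is not a base point of $V$, since $|K|$ has none. Evaluation at $x$ would then be a common zero of the polar quadrics.

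If $k=1$ then $\dim VW=5$, and \eqref{count} gives $\mu(\cQ)\subset VW$. This is impossible, because the generator of $W$ has zeros.

If $k=2$, let $w_1,w_2$ be a basis of $W$. The kernel of $V\otimes W\to VW$ is isomorphic to $\{v\in V:(w_1/w_2)v\in V\}$, which has dimension at most two by Lemma \ref{product}. By \eqref{count} we get $\dim VW=8$ and $\mu(\cQ)\subset VW$. So $W$ has no base point, and the base point free pencil trick gives $\dim H^0(K)W=2p-1=13$. But $H^0(K)W=VW+WW$ has dimension at most $8+3$.

Hence $k=3$. If $C$ were hyperelliptic, the image of $\mu$ would have dimension $15$. It contains $VW$, which has dimension at least $5+3-1=7$. The space $T$ gives ten independent linear forms on this image, and they vanish on $VW$. This is a contradiction.
\end{proof}

\subsection{Genus eight}
\subsubsection{The curve in the complementary threefold}
From now on $p=8$ and $\dim B=3$. Let $f:C\to B$ be the Abel map followed by the projection.

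\begin{lemma}\label{birational}
For general $s$ the map $f$ is birational onto its image.
\end{lemma}

\begin{proof}
The degree $e$ of $f$ onto its image is constant for general $s$, so we may take $s$ very general. Suppose $e\ge2$, and let $D$ be the normalization of $f(C)$. As $f(C)$ generates $B$, we have $g(D)\ge3$, and Hurwitz's formula gives $g(D)\le4$. Since $J(Y)$ is simple of dimension five, the pull-back of $JD$ lies in the kernel of $JC\to J(Y)$, which has dimension three. So $g(D)=3$, and $J(Y)$ is isogenous to the quotient of $JC$ by this pull-back.

The ramification divisor of $C\to D$ has degree $14-4e$. If $e=3$ the cover depends on at most eight moduli, but $\kappa$ is injective and $C$ has ten. If $e=2$ the cover has type $(3,6)$, against Proposition \ref{prym}.
\end{proof}

Let $R$ be the base divisor of $W$ and put $M=K(-R)$. The space $W$ generates $M$. We define a vector bundle $E$ of rank two by
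\begin{equation}\label{E}
0\to M^{-1}=T_C(R)\to W^*\otimes\OO_C\to E\to0 .
\end{equation}
The middle term is $f^*T_B$, and $E$ is the normal sheaf of $f$ modulo its torsion. Let $T_0$ be the kernel of $T\to\Sym^2W^*$, and put $t=\dim T_0$. The image of $T$ has dimension $10-t$, so
\begin{equation}\label{conormal}
\text{the annihilator of $T$ in $\Sym^2W$ has dimension $t-4$.}
\end{equation}

\begin{lemma}\label{sections}
We have $h^0(E)\ge 3+t$.
\end{lemma}

\begin{proof}
The vectors of $T_0$ annihilate $H^0(K)W$. By \eqref{E}, their images in $H^1(T_C(R))$ therefore lie in
\[
\ker\bigl(H^1(T_C(R))\to W^*\otimes H^1(\OO_C)\bigr)=H^0(E)/W^*.
\]
It is enough to show that $T_0\to H^1(T_C(R))$ is injective. We use an argument of Arbarello and Cornalba \cite{AC}.

Near a general point of $S$, the kernels of these maps form a subbundle of the tangent bundle. Suppose that it is not zero, and take a small integral curve, with parameter $\tau$, of a nowhere vanishing section. The periods of $B$ are constant along this curve, so we get a holomorphic family of maps $f_\tau:C_\tau\to B$ into a fixed abelian variety. The derivative of the family is a section $\nu_\tau$ of the normal sheaf of $f_\tau$, with coboundary $\kappa(\partial_\tau)$. The image of $\nu_\tau$ in $H^0(E)$ has coboundary zero in \eqref{E}. So it comes from a unique vector $v(\tau)\in W^*=\operatorname{Lie}B$, which is holomorphic in $\tau$.

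Translate $f_\tau$ by $-\int v(\tau)\,d\tau$. Now $\nu_\tau$ is a torsion section for every $\tau$, so the map from the total space of the family to $B$ has rank one. The curves $f_\tau(C_\tau)$ then have an arc in common with one another, and they coincide. By Lemma \ref{birational} all the $C_\tau$ are isomorphic. This contradicts the injectivity of $\kappa$.
\end{proof}

\subsubsection{The syzygies}
Fix a basis $w=(w_1,w_2,w_3)$ of $W$. We regard $H^0(M)$ as a subspace of $H^0(K)$. It contains $W$, so it is equal to $V'\oplus W$, with $V'=V\cap H^0(M)$. Put
\[
\cK=\{a\in (V')^3\,:\,a\cdot w=0\ \text{ on } C\}.
\]
The entries of a nonzero $a\in\cK$ span a space of dimension at least two, because a product of two nonzero differentials is not zero.

\begin{lemma}\label{K}
We have $\dim\cK\ge4$.
\end{lemma}

\begin{proof}
Since $\det E=M$, we have $E\simeq E^*\otimes M$. The dual of \eqref{E} then identifies $H^0(E)$ with the kernel of the multiplication $(V'\oplus W)\otimes W\to H^0(2K)$. Send an element of this kernel to the image in $\Sym^2W$ of its component in $W\otimes W$. The resulting quadric is taken by $\mu$ into $VW$, so it is annihilated by $T$. By Lemma \ref{sections} and \eqref{conormal}, the kernel of this map $H^0(E)\to\Sym^2W$ has dimension at least $(3+t)-(t-4)=7$. That kernel is $\cK\oplus\bigwedge^2W$.
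\end{proof}

For a nonzero $\lambda\in\C^3$ put $\cK_\lambda=\{a\in\cK:\lambda\cdot a=0\}$. Its elements are orthogonal to both $\lambda$ and $w$, so
\[
\cK_\lambda=U_\lambda\,(\lambda\times w)
\]
for a vector space $U_\lambda$ of rational functions. The entries of $\lambda\times w$ span a subspace $W_\lambda\subset W$ of dimension two, which determines $\lambda$ up to a scalar. We have $U_\lambda W_\lambda\subset V$, so $\dim\cK_\lambda\le2$ by Lemma \ref{product}. If $\lambda$ and $\lambda'$ are independent then $\cK_\lambda\cap\cK_{\lambda'}=0$, since the entries of an element of the intersection span a space of dimension at most one.

\begin{proposition}\label{conic}
The image of the map $C\to\PP^2$ defined by $W$ is a conic.
\end{proposition}

\begin{proof}
Two elements $a,b\in\cK$ are orthogonal to $w$. So on $C$ we have
\[
a\times b=g(a,b)\,w
\]
for a rational section $g(a,b)$ of $M$. The entries of $a\times b$ are sections of $M^2$ and the $w_i$ generate $M$, so $g(a,b)$ is regular. Write $g=g_V+g_W$ according to $H^0(M)=V'\oplus W$.

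Choose a subspace $\cK'\subset\cK$ of dimension four. The linear map $g_W:\bigwedge^2\cK'\to W$ has a kernel of dimension at least three. Its projectivization meets the Pl\"ucker quadric in infinitely many points. If $a\wedge b$ is one of them, $\mu$ takes the entries of $a\times b\in(\Sym^2V)^3$ into $VW$. They lie in $\cQ$ by \eqref{P}, and Lemma \ref{minors} shows that the plane spanned by $a$ and $b$ is one of the $\cK_\lambda$.

We thus find pairwise independent vectors $\lambda_1,\lambda_2,\lambda_3$ such that the $\cK_{\lambda_i}$ are planes in $\cK'$. In particular
\[
\cK_{\lambda_3}\subset\cK'=\cK_{\lambda_1}\oplus\cK_{\lambda_2}.
\]
The vectors $e_i=\lambda_i\times w$ are pairwise independent over the function field of $C$, because $e_i\times e_j=\det(\lambda_i,\lambda_j,w)\,w\neq0$. They lie in the plane orthogonal to $w$. So $e_3=\alpha e_1+\beta e_2$ for nonzero rational functions $\alpha,\beta$, and the inclusion above gives $\alpha U_{\lambda_3}\subset U_{\lambda_1}$ and $\beta U_{\lambda_3}\subset U_{\lambda_2}$. It follows that
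\[
U_{\lambda_3}\,(\alpha W_{\lambda_1}+\beta W_{\lambda_2})\subset V .
\]
By Lemma \ref{product} we have $\alpha W_{\lambda_1}=\beta W_{\lambda_2}$. Hence there are bases $x_1,y_1$ of $W_{\lambda_1}$ and $x_2,y_2$ of $W_{\lambda_2}$ with $x_1y_2=x_2y_1$ on $C$. The quadric $x_1y_2-x_2y_1$ is not zero in $\Sym^2W$, by unique factorization, since $W_{\lambda_1}\ne W_{\lambda_2}$.
\end{proof}

\begin{proposition}\label{eight}
The intermediate Jacobian of a very general cubic threefold is not a quotient of the Jacobian of a curve of genus $6$, $7$ or $8$.
\end{proposition}

\begin{proof}
By Proposition \ref{sixseven} we may assume that $C$ is a non-hyperelliptic curve of genus eight. The equation of the conic in Proposition \ref{conic} is annihilated by $T$, so $t\ge5$ by \eqref{conormal}, and $h^0(E)\ge8$.

The conic is smooth. Let $N$ be the pull-back to $C$ of its line bundle of degree one. Then $N$ has no base point and $N^2=M$, so $\deg N\le7$. The restriction of $T_{\PP^2}(-1)$ to a smooth conic is $\OO_{\PP^1}(1)^{\oplus2}$, so $E\simeq N\oplus N$ and $h^0(N)\ge4$. Clifford's theorem now forces $\deg N=7$ and $h^0(N)=4$. As $7$ is prime, $N$ maps $C$ birationally onto a nondegenerate curve of degree seven in $\PP^3$. By Castelnuovo's bound such a curve has genus at most six.
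\end{proof}

\section{On the least genus of a curve in $J(Y)$}
\subsection{A curve of genus nine on the Fano surface}
The projection from a line $\ell\subset Y$ makes the blow-up of $Y$ along $\ell$ a conic bundle over $\PP^2$. Its discriminant is a plane quintic $\Gamma_\ell$ with at most nodes, and the nodes are the points where the conic is a double line \cite[Proposition 1.2]{B1}. The lines with a singular quintic are classical, see \cite{CG} and also \cite{GoK}. We need a line whose quintic has two nodes, and we check its existence directly.

\begin{proposition}\label{nine}
The Fano surface of a general cubic threefold contains a curve of geometric genus at most nine.
\end{proposition}

\begin{proof}
Use coordinates $x_0,x_1,x_2,u,v$. Let $\mathcal L$ be the space of cubic forms spanned by $x_0u^2$, by $x_1v^2$, and by the cubics in the ideal $(x_2,\,x_0x_1)$. We claim that $GL_5\cdot\mathcal L$ is dense in the space of all cubic forms. It is enough to find $\Phi\in\mathcal L$ such that $\mathcal L$ and the Jacobian ideal of $\Phi$ together span all the cubics. Take
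\[
\Phi=x_0u^2+x_1v^2+x_2(x_0^2+x_1^2).
\]
Modulo $x_2$, the form $x_0x_1$ and the partial derivatives of $\Phi$ generate the ideal
\[
(x_0x_1,\ x_0u,\ x_1v,\ u^2,\ v^2,\ x_0^2+x_1^2).
\]
The only cubic monomials not divisible by one of the first five generators are $x_0^3$, $x_0^2v$, $x_1^3$ and $x_1^2u$. Multiplying the last generator by $x_0,v,x_1,u$ shows that they too are in the ideal. This proves the claim.

So we may assume that the equation of $Y$ is in $\mathcal L$. The coefficients of $x_0u^2$ and $x_1v^2$ are not zero, since $Y$ contains no plane. The line $\ell=\{x_0=x_1=x_2=0\}$ lies on $Y$. The residual conics in the planes $x_1=x_2=0$ and $x_0=x_2=0$ are the double lines $u^2=0$ and $v^2=0$. Hence $\Gamma_\ell$ has $n\ge2$ nodes.

The components of the singular conics define a double cover of the normalization of $\Gamma_\ell$, branched only over the nodes. If $\Gamma_\ell$ is irreducible, a connected component of this cover has genus at most $2(6-n)-1+n\le9$. If $\Gamma_\ell$ is reducible, it contains a line or a smooth conic, which carries at most six nodes. The cover then has a component of genus at most two.

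This component maps to $F$, and the map is not constant. Otherwise one line would belong to infinitely many of the conics, and it could only be $\ell$. Write the equation of $Y$ as $l_1u^2+l_2uv+l_3v^2$ modulo $(x_0,x_1,x_2)^2$, with $l_i$ linear in the $x_j$. The conics containing $\ell$ lie over the common zeros of the $l_i$. If there were infinitely many, the $l_i$ would be multiples of one linear form, and $Y$ would be singular at a point of $\ell$.
\end{proof}

\subsection{The least genus is nine}
\begin{theorem}\label{main}
Let $Y$ be a very general cubic threefold. The least genus of a smooth projective curve with a nonconstant map to $J(Y)$ is nine. Equivalently, $g_{\min}(J(Y))=9$. The least geometric genus of a curve on the Fano surface of $Y$ is also nine.
\end{theorem}

\begin{proof}
Since $J(Y)$ is simple by \ref{mono}, a nonconstant map $C\to J(Y)$ induces a surjection $JC\to J(Y)$, and conversely. So $g(C)\ge5$. If $g(C)=5$ then $J(Y)$ is isogenous to a Jacobian, which is false for very general $Y$ by \cite{NP}, see also \cite{GS}. The values $6$, $7$ and $8$ are excluded by Proposition \ref{eight}.

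The Abel--Jacobi map $F\to J(Y)$ is an immersion \cite{CG}. So the bound $g\ge9$ holds for the curves on $F$ as well, and the curve of Proposition \ref{nine} attains it, both on $F$ and in $J(Y)$.
\end{proof}

\subsection{Two consequences}
\begin{corollary}
Let $Y$ be a very general cubic threefold. Let $Z\to\PP^3$ be a sequence of blow-ups with smooth centres, such that there is a surjective morphism $Z\to Y$. Then one of the centres is a curve of genus at least nine.
\end{corollary}

\begin{proof}
The Hodge structure $H^3(Y,\Q)$ embeds in $H^3(Z,\Q)=\bigoplus H^1(C_i,\Q)(-1)$, where the $C_i$ are the curves that have been blown up. As $J(Y)$ is simple, it is a quotient of one of the $JC_i$.
\end{proof}

In the last statement the hypothesis on the family of curves involves only its monodromy.

\begin{corollary}
Let $S$ be a smooth irreducible variety with a dominant morphism to the space of smooth cubic threefolds, and let $C_s$, $s\in S$, be a smooth algebraic family of projective curves of genus $p$. If the local system $H^3(Y_s,\Q)$ embeds in $H^1(C_s,\Q)$, then $p\ge9$. There is such a family with $p=9$.
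\end{corollary}

\begin{proof}
The monodromy group of $\mathbb H=H^3(Y_s,\Q)(1)$ on $S$ has finite index in $Sp(H)$, so $\mathbb H$ is absolutely irreducible. By the theorem of the fixed part \cite{De}, the space $I$ of maps of local systems $\mathbb H\to H^1(C_s,\Q)$ is a Hodge structure of weight zero, and $I\otimes\mathbb H\to H^1(C_s,\Q)$ is a morphism of Hodge structures. It is injective by Schur's lemma. Both $\mathbb H$ and $H^1(C_s,\Q)$ have exactly the types $(1,0)$ and $(0,1)$, so $I$ has type $(0,0)$. Hence $J(Y_s)$ is a quotient of $JC_s$ for every $s$, and Theorem \ref{main} gives $p\ge9$. A family with $p=9$ is provided by the same theorem and \ref{spread}.
\end{proof}

\end{document}
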